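\documentclass[reqno]{amsart}
\usepackage{amssymb, amsthm, amsfonts, amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}_+}
\newcommand{\N}{\mathbb{N}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\GTp}{\mathbb{GT}^+}
\newcommand{\hatl}{\widehat{l}}
\newcommand{\hatn}{\widehat{n}}
\newcommand{\hatk}{\widehat{k}}

\numberwithin{equation}{section}

\begin{document}

\title[Markov processes on the boundary of the BC branching graph]{A Short Construction of the Markov Processes on the Boundary of the BC Branching Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Cuenca's theorem that the BC type $z$-measures are the unique invariant measures of a family of Feller semigroups on the boundary of the BC branching graph. The consistency of the jump rates is reduced to a commutation relation for a differential operator in one variable, and a maximum principle takes us from the rates to the semigroups.
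\end{abstract}

\keywords{BC type z-measures, method of intertwiners, Jacobi polynomials, maximum principle}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The BC type $z$-measures come from harmonic analysis on the infinite-dimensional orthogonal and symplectic groups and related symmetric spaces \cite{OlOs}. They live on the boundary $\Omega_\infty$ of a branching graph built from Jacobi polynomials. Cuenca \cite{C} proved that each of them is the unique invariant measure of a natural Feller semigroup on $\Omega_\infty$. He followed the method of intertwiners of Borodin and Olshanski \cite{BO}, whose input is a sequence of Markov chains on the levels of the graph, tied together by a \emph{master relation}.

The proof in \cite{C} uses an explicit formula for the branching coefficients, the Karlin--McGregor formula, a binomial formula with shifted symmetric polynomials, and decay estimates for a Cauchy problem in a Banach space. For the invariant measure it also uses the Wilson--Neretin polynomials and an analytic continuation of the main theorem of \cite{OlOs}. Assiotis \cite{A} later found a simpler, probabilistic proof of the master relation. It intertwines the Karlin--McGregor semigroups of a birth-and-death chain and of its Siegmund dual, and then identifies Doob transforms of the intertwining kernels with the two interlacing steps of the branching rule.

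In this paper we prove the whole theorem, for the same semigroups, without any of these tools. In particular, we never compute a branching coefficient or a transition probability. There are two main points. First, in the basis of Jacobi polynomials the rate matrix at level $N$ is a differential operator made from copies of an operator $L_N$ in one variable $y$, and branching is the substitution $y_{N+1}=0$. The master relation for the rates then comes down to
\[
L_{N+1}\circ y=y\circ(L_N-const).
\]
Second, one maximum principle gives non-explosion, the Feller property and the master relation for the semigroups. After that, the coherence of the $z$-measures is a corollary rather than an input.

Several ingredients are due to others. Lemma \ref{lem:one} is a generating function form of the one-variable computation in the proof of \cite[Lemma 5.5]{C}. Hypergeometric operators that act tridiagonally on Jacobi polynomials are well known, see \cite{IK, GIVZ}. For related continuous models of type A, Assiotis and Li \cite{AL} found dualities with finite-dimensional diffusions and connected them with intertwinings. Lyapunov functions are a standard tool, and lifting an intertwining from rates to semigroups is a familiar step, see \cite[Lemma A.1]{WW} for bounded rates. The passage to the boundary is the argument of \cite{BO}. We include proofs of everything we take from these sources. What we quote without proof is the description of the boundary (Theorem \ref{thm:boundary}), which is needed even to define the $z$-measures on $\Omega_\infty$, and textbook facts.

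\subsection{BC branching graph and its boundary}

Fix $a\geq b\geq -1/2$, and write $\epsilon=(a+b+1)/2$ and $\hatk=(k+\epsilon)^2$. Level $N$ of the graph is the set $\GTp_N$ of integer vectors $\lambda=(\lambda_1\geq\dots\geq\lambda_N\geq0)$. We put $l_i=\lambda_i+N-i$ and $\hatl=(\hatl_1,\dots,\hatl_N)$, and we attach $n,\hatn$ to $\nu\in\GTp_N$ in the same way. Let $\Delta(y)=\prod_{i<j}(y_i-y_j)$.

We use the variable $y=(1-x)/2\in[0,1]$ in place of the usual $x\in[-1,1]$. The Jacobi polynomials, normalized by $\phi_k(0)=1$, are
\[
\phi_k(y)=\sum_{m\geq0}e_m(k)\,y^m,\qquad
e_m(k)=\frac{(-k)_m(k+2\epsilon)_m}{m!\,(a+1)_m}=\frac{\prod_{j=0}^{m-1}\big((\epsilon+j)^2-\hatk\big)}{m!\,(a+1)_m}.
\]
Their multivariate versions, normalized by $\Phi_\lambda(0,\dots,0)=1$, are
\begin{equation}\label{Phi}
\Phi_\lambda(y_1,\dots,y_N)=\kappa_N\,\frac{\det[\phi_{l_i}(y_j)]_{i,j=1}^N}{\Delta(\hatl)\,\Delta(y)},\qquad\lambda\in\GTp_N.
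\end{equation}
The constant $\kappa_N$ does not depend on $\lambda$. Indeed, $\det[\phi_{l_i}(y_j)]/\Delta(y)$ equals $\det[e_{N-j}(l_i)]$ at $y=0$, and this is a fixed nonzero multiple of $\Delta(\hatl)$ because $e_m$ has degree exactly $m$ in $\hatk$. The $\Phi_\lambda$ form a basis of the symmetric polynomials in $N$ variables, orthogonal for the measure $\mathfrak m_N=\Delta(y)^2\prod_jy_j^a(1-y_j)^b\,dy_j$ on $[0,1]^N$. The links between levels are defined by the finite expansions
\begin{equation}\label{links}
\Phi_\lambda(y_1,\dots,y_N,0)=\sum_{\mu\in\GTp_N}\Lambda^{N+1}_N(\lambda,\mu)\,\Phi_\mu(y_1,\dots,y_N),\qquad\lambda\in\GTp_{N+1}.
\end{equation}

Let $\Omega_\infty\subset\R^\infty\times\R^\infty\times\R$, with the product topology, consist of the points $\omega=(\alpha,\beta,\delta)$ such that
\[
\alpha_1\geq\alpha_2\geq\dots\geq0,\qquad 1\geq\beta_1\geq\beta_2\geq\dots\geq0,\qquad\gamma:=\delta-\sum_i(\alpha_i+\beta_i)\geq0.
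\]
The sets $\{\delta\leq c\}$ are compact, so $\Omega_\infty$ is locally compact and $\omega\to\infty$ means $\delta\to\infty$. Put
\[
\Psi(y;\omega)=e^{-2\gamma y}\prod_{i=1}^\infty\frac{1-\beta_i(2-\beta_i)y}{1+\alpha_i(2+\alpha_i)y},
\]
and define $\Lambda^\infty_N$ by the orthogonal expansion in $L^2(\mathfrak m_N)$
\begin{equation}\label{linksinfty}
\Psi(y_1;\omega)\cdots\Psi(y_N;\omega)=\sum_{\mu\in\GTp_N}\Lambda^\infty_N(\omega,\mu)\,\Phi_\mu(y_1,\dots,y_N).
\end{equation}
A sequence of probability measures $m_N$ on $\GTp_N$ is \emph{coherent} if $m_{N+1}\Lambda^{N+1}_N=m_N$ for all $N$.

\begin{thm}[Okounkov--Olshanski]\label{thm:boundary}
All $\Lambda^{N+1}_N$ and $\Lambda^\infty_N$ are Markov kernels, and $\Lambda^\infty_{N+1}\Lambda^{N+1}_N=\Lambda^\infty_N$. The map $m\mapsto\{m\Lambda^\infty_N\}_{N\geq1}$ is a bijection from the Borel probability measures on $\Omega_\infty$ onto the coherent sequences.
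\end{thm}

See \cite[Sec. 5]{OO} for the positivity of the links and the extreme coherent sequences, and \cite[Thm. 9.2]{Ol} for the unique decomposition into extreme ones. This theorem involves neither the dynamics nor the $z$-measures, and the construction in \cite{C} also starts from it.

\subsection{$z$-measures}

Throughout, $(z,z')\in\C^2$ satisfies
\begin{equation}\label{adm}
(z+k)(z'+k)>0\ \ \text{for }k\in\Z,\qquad(z+2\epsilon+k)(z'+2\epsilon+k)>0\ \ \text{for }k\in\N.
\end{equation}
In particular $z+z'$ and $zz'$ are real. For the $z$-measures we also require
\begin{equation}\label{summable}
z+z'+b>-1.
\end{equation}
Every pair in the parameter set $\mathcal H$ of \cite[Def. 6.2]{C} satisfies \eqref{adm} and \eqref{summable}. At level $N$ we write
\[
u=z+N-1,\qquad u'=z'+N-1,\qquad\sigma_N=u+u'+b+1=z+z'+b+2N-1.
\]
The $z$-measure at level $N$ is the probability measure $M_N(\lambda)=const\cdot\Delta(\hatl)^2\prod_iW_N(l_i)$ on $\GTp_N$, where
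\[
W_N(k)=\frac{(k+\epsilon)\,\Gamma(k+2\epsilon)\,\Gamma(k+a+1)}{k!\,\Gamma(k+b+1)\,\Gamma(u+1-k)\,\Gamma(u'+1-k)\,\Gamma(u+1+k+2\epsilon)\,\Gamma(u'+1+k+2\epsilon)}.
\]
At $k=0$, the product $(k+\epsilon)\Gamma(k+2\epsilon)$ is read as $\Gamma(2\epsilon+1)/2$. We shall prove that the $M_N$ are well defined and coherent. The \emph{spectral $z$-measure} $M_\infty$ is the measure on $\Omega_\infty$ that corresponds to them by Theorem \ref{thm:boundary}.

\subsection{Markov dynamics on positive signatures}

Let $r_N^+(0)=(a+1)uu'/(2\epsilon+1)$ and $r_N^-(0)=0$. For $k\geq1$ let
\[
r_N^+(k)=\frac{(k+2\epsilon)(k+a+1)(k-u)(k-u')}{(2k+2\epsilon)(2k+2\epsilon+1)},\qquad
r_N^-(k)=\frac{k(k+b)(k+u+2\epsilon)(k+u'+2\epsilon)}{(2k+2\epsilon)(2k+2\epsilon-1)}.
\]
By \eqref{adm}, all these rates except $r_N^-(0)$ are positive. The matrix $R^{(N)}$ of \cite{C}, of format $\GTp_N\times\GTp_N$, has the entries
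\begin{gather*}
R^{(N)}(\lambda,\nu)=\frac{\Delta(\hatn)}{\Delta(\hatl)}\,r_N^\pm(l_i)\qquad\text{if $\nu_i=\lambda_i\pm1$ and $\nu_j=\lambda_j$ for $j\neq i$},\\
R^{(N)}(\lambda,\lambda)=-\sum_{i=1}^N\big(r_N^+(l_i)+r_N^-(l_i)\big)-c_N,\qquad c_N=\sum_{m=0}^{N-1}m(m-\sigma_N),
\end{gather*}
and all its other entries are zero.

\subsection{The main theorem}

\begin{thm}\label{thm:main}
Let $a\geq b\geq-1/2$ and assume \eqref{adm}.
\begin{enumerate}
\item Each $R^{(N)}$ is a non-explosive matrix of transition rates, and its semigroup $(P_N(t))_{t\geq0}$ is Feller. The master relation $P_{N+1}(t)\Lambda^{N+1}_N=\Lambda^{N+1}_NP_N(t)$ holds for all $N\geq1$ and $t\geq0$.
\item There is a unique Feller semigroup $(P_\infty(t))_{t\geq0}$ on $\Omega_\infty$ such that $P_\infty(t)\Lambda^\infty_N=\Lambda^\infty_NP_N(t)$ for all $N$ and $t$. For every initial distribution, it is the transition function of a Markov process with c\`adl\`ag paths.
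\item Assume also \eqref{summable}. Then the $M_N$ form a coherent sequence, and $M_\infty$ is the unique invariant probability measure of $(P_\infty(t))_{t\geq0}$. Moreover, $mP_\infty(t)\to M_\infty$ weakly as $t\to\infty$, for every probability measure $m$ on $\Omega_\infty$.
\end{enumerate}
\end{thm}

The semigroup of \cite{C} is characterized by the relations in (2) for $N\geq2$, so it coincides with ours. Thus Theorem \ref{thm:main} contains the main theorem of that paper.

\subsection{Conventions}

We write $\Zp=\{0,1,\dots\}$, $\N=\{1,2,\dots\}$ and $(x)_m=x(x+1)\cdots(x+m-1)$. If $T$ is an operator in one variable, $T^{[j]}$ is its action in the $j$-th variable. The space $C_0(X)$ of continuous functions vanishing at infinity carries the supremum norm. A \emph{Feller semigroup} is a family of Markov kernels that acts on $C_0(X)$ as a strongly continuous semigroup.

\subsection{Organization of the paper}

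Section \ref{sec:general} contains the maximum principle, and Section \ref{sec:links} the properties of the kernels $\Lambda^\infty_N$. All the algebra is in Section \ref{sec:master}. Parts (1) and (2) of Theorem \ref{thm:main} are proved in Section \ref{sec:feller}, and part (3) in Section \ref{sec:invariance}.

\section{Generalities on Markov Chains}\label{sec:general}

Let $E$ be a countable set. Let $Q$ be a \emph{matrix of transition rates} on $E$: its off-diagonal entries are nonnegative and its row sums are zero. We assume that each row has finitely many nonzero entries. We use two textbook facts.
\begin{enumerate}
\item[(A)] The backward equation $P'(t)=QP(t)$, $P(0)=I$, has a minimal nonnegative solution, which is a semigroup of substochastic matrices \cite[Sec. 2.8]{N}. It is called the semigroup of $Q$, and $Q$ is \emph{non-explosive} if all the $P(t)$ are stochastic.
\item[(B)] If $Q$ is irreducible and non-explosive, and $\pi$ is a probability measure with $\pi Q=0$, then $P(t;x,x')\to\pi(x')$ as $t\to\infty$, for all $x,x'\in E$ \cite[Thm. 3.6.2]{N}.
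\end{enumerate}
Sum the integrated backward equation against a bounded function $f$. This shows that $F(t,x)=(P(t)f)(x)$ is $C^1$ in $t$ and solves $\partial_tF=QF$.

\begin{prop}\label{prop:max}
Suppose that $V:E\to[1,\infty)$ has finite sublevel sets and that, for some $C\geq0$,
\begin{equation}\label{lyap}
QV\leq CV,\qquad Q(1/V)\leq C/V.
\end{equation}
Then every bounded solution of $\partial_tF=QF$ is given by $F(t)=P(t)F(0)$. Moreover, $Q$ is non-explosive and $(P(t))_{t\geq0}$ is Feller.
\end{prop}

\begin{proof}
We claim that if $F$ is bounded on $[0,T]\times E$ and $C^1$ in $t$, with $\partial_tF\leq QF$ and $F(0)\leq0$, then $F\leq0$. For $\eta>0$, the function $G=F-\eta e^{(C+1)t}V$ satisfies $\partial_tG<QG$. It is negative at $t=0$, and also for $x$ outside a finite set. If it took a positive value, it would attain its maximum at a point with $t>0$. At that point $\partial_tG\geq0\geq QG$, a contradiction. Letting $\eta\to0$ proves the claim.

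Applying the claim to $\pm(F(t)-P(t)F(0))$ gives the first assertion. The solution $F=1$ then shows $P(t)1=1$. Applying the claim to $P(t)(1/V)-e^{Ct}/V$ gives $P(t)(1/V)\leq e^{Ct}/V$. Hence $|P(t)f|\leq const\cdot e^{Ct}/V$ for finitely supported $f$. So $P(t)f\in C_0(E)$, and the pointwise convergence $P(t)f\to f$ as $t\to0$ is uniform. Both properties extend to $f\in C_0(E)$ by density.
\end{proof}

\section{The Boundary of the BC Branching Graph}\label{sec:links}

\begin{prop}\label{prop:dense}
The functions $\Lambda^\infty_N(\cdot,\mu)$, for $N\geq1$ and $\mu\in\GTp_N$, belong to $C_0(\Omega_\infty)$ and span a dense subspace of it. In particular, $\Lambda^\infty_N$ maps $C_0(\GTp_N)$ into $C_0(\Omega_\infty)$.
\end{prop}

\begin{proof}
The first assertion is \cite[Prop. 3.2]{C}, whose argument is credited there to Olshanski. We follow it with a shorter estimate, similar to one used in \cite{AL}. Fix $y\in[0,1]$ and write
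\[
\Psi(y;\omega)=e^{-2\delta y}\prod_{i=1}^\infty e^{2(\alpha_i+\beta_i)y}\,\frac{1-\beta_i(2-\beta_i)y}{1+\alpha_i(2+\alpha_i)y}.
\]
Since $\alpha_i+\beta_i\leq\delta/i$, the $i$-th factor is $1+O(i^{-2})$ uniformly on $\{\delta\leq c\}$. So $\Psi(y;\omega)$ is continuous in $\omega$. Next, $0\leq1-\beta_i(2-\beta_i)y\leq1-\beta_iy\leq(1+\beta_iy)^{-1}$, and the definition of $\Psi$ gives
\[
0\leq\Psi(y;\omega)\leq\frac1{1+\gamma y}\prod_{i=1}^\infty\frac1{(1+\alpha_iy)(1+\beta_iy)}\leq\frac1{1+\delta y}.
\]
By \eqref{linksinfty}, $\Lambda^\infty_N(\omega,\mu)$ is a constant multiple of $\int\Phi_\mu(y)\prod_j\Psi(y_j;\omega)\,\mathfrak m_N(dy)$. By dominated convergence, it is continuous in $\omega$ and tends to $0$ as $\delta\to\infty$.

Suppose a finite signed measure $m^+-m^-$ annihilates all these functions. Then $m^+\Lambda^\infty_N=m^-\Lambda^\infty_N$ for all $N$. So $m^+$ and $m^-$ have the same mass, and they are equal by Theorem \ref{thm:boundary}. Density follows from the Hahn--Banach and Riesz theorems.
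\end{proof}

\section{The Infinitesimal Master Relation}\label{sec:master}

\subsection{One variable}

Let $\theta=y\,\frac{d}{dy}$. Consider the difference and differential operators
\begin{gather*}
(\DD_Nf)(k)=r_N^+(k)\big(f(k+1)-f(k)\big)+r_N^-(k)\big(f(k-1)-f(k)\big),\\
L_N=\theta(\theta-\sigma_N)-y\,(\theta-u)(\theta-u').
\end{gather*}

\begin{lem}\label{lem:one}
The operator $\DD_N$ in the variable $k$ and the operator $L_N$ in the variable $y$ have the same effect on $\phi_k(y)$. Equivalently, with $e_{-1}=0$,
\begin{equation}\label{coeff}
\DD_Ne_m=m(m-\sigma_N)\,e_m-(m-1-u)(m-1-u')\,e_{m-1},\qquad m\in\Zp.
\end{equation}
In particular, $\DD_N$ preserves the polynomials in $\hatk$ and does not raise their degree.
\end{lem}

\begin{proof}
The two forms are equivalent by comparing coefficients of $y^m$. At $k=0$, both operators give $-uu'y$. The case $m=0$ is trivial, so let $k,m\geq1$. Put $s=k+\epsilon$ and $s_m=\epsilon+m-1$, and let
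\[
p_m(s)=(\epsilon-s)_m(\epsilon+s)_m,\qquad h(s)=(s+a+1-\epsilon)(s-u-\epsilon)(s-u'-\epsilon),\qquad B(s)=\frac{(s+\epsilon)\,h(s)}{2s(2s+1)}.
\]
Then $r_N^\pm(k)=B(\pm s)$ and $p_m(s)=m!\,(a+1)_m\,e_m(k)$. Also, $p_m$ is even and $p_m=(s_m^2-s^2)p_{m-1}$. Taking out common factors gives $p_m(s+1)-p_m(s)=-m(2s+1)(\epsilon-s)_{m-1}(\epsilon+s+1)_{m-1}$. Therefore
\[
B(s)\big(p_m(s+1)-p_m(s)\big)=-m\,p_{m-1}(s)\,\frac{g(s)}{2s},\qquad\text{where }g(s)=(s+s_m)\,h(s).
\]
Add the same identity with $-s$ in place of $s$:
\[
\DD_Np_m=-m\,p_{m-1}(s)\,\frac{g(s)-g(-s)}{2s}.
\]
The quartic $g$ has $s^3$-coefficient $m-\sigma_N$, so the last quotient is a linear function of $s^2$ with this slope. Its value at $s=s_m$ is $h(s_m)=(m+a)(m-1-u)(m-1-u')$, also when $s_m=0$. Hence the quotient equals $(m-\sigma_N)(s^2-s_m^2)+h(s_m)$, and
\[
\DD_Np_m=m(m-\sigma_N)\,p_m-m\,h(s_m)\,p_{m-1}.
\]
Dividing by $m!\,(a+1)_m$ gives \eqref{coeff}.
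\end{proof}

Passing from $N$ to $N+1$ adds $1$ to $u$ and $u'$, and adds $2$ to $\sigma_N$. We have $\theta\circ y=y\circ(\theta+1)$ and $(\theta+1)(\theta+1-\sigma_{N+1})=\theta(\theta-\sigma_N)-\sigma_N-1$. These give the first identity below. The second follows by replacing $\theta$ with $m$ and summing over $0\leq m<N$:
\begin{equation}\label{shift}
L_{N+1}\circ y=y\circ(L_N-\sigma_N-1),\qquad c_{N+1}=c_N-N(\sigma_N+1).
\end{equation}

\subsection{Several variables}

If $G$ is an antisymmetric function on $\Zp^N$ and $f(\lambda)=G(l)/\Delta(\hatl)$, then
\begin{equation}\label{doob}
(R^{(N)}f)(\lambda)=\frac1{\Delta(\hatl)}\Big(\sum_{i=1}^N\DD_N^{[i]}-c_N\Big)G(l).
\end{equation}
This is the definition of $R^{(N)}$, because $G$ vanishes when a step makes two coordinates equal.

\begin{prop}\label{prop:inf}
For all $N\geq1$ we have $R^{(N+1)}\Lambda^{N+1}_N=\Lambda^{N+1}_NR^{(N)}$, and $R^{(N)}$ has zero row sums.
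\end{prop}

\begin{proof}
Define an operator on symmetric polynomials in $N$ variables by
\[
\LL_NF=\frac1{\Delta(y)}\Big(\sum_{j=1}^NL_N^{[j]}-c_N\Big)\big(\Delta(y)F\big).
\]
By Lemma \ref{lem:one}, the operators $\sum_i\DD_N^{[i]}$ and $\sum_jL_N^{[j]}$ agree on each term of the expansion of $\det[\phi_{l_i}(y_j)]$. So \eqref{Phi} and \eqref{doob} give
\[
\LL_N\Phi_\lambda=\sum_{\nu}R^{(N)}(\lambda,\nu)\,\Phi_\nu.
\]
In other words, $R^{(N)}$ is the matrix of $\LL_N$ in the Jacobi basis. By \eqref{links}, $\Lambda^{N+1}_N$ is the matrix of the substitution $\rho:y_{N+1}\mapsto0$. It therefore suffices to prove $\rho\,\LL_{N+1}=\LL_N\,\rho$.

Let $F$ be a symmetric polynomial in $N+1$ variables, and write $\Delta_N=\Delta(y_1,\dots,y_N)$, so that $\rho\Delta_{N+1}=y_1\cdots y_N\Delta_N$. Every polynomial in the image of $L_{N+1}$ vanishes at $0$, so $\rho L_{N+1}^{[N+1]}=0$. The operators $L_{N+1}^{[j]}$ with $j\leq N$ commute with $\rho$. Using both identities in \eqref{shift}, we obtain
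\begin{align*}
\rho\Big(\sum_{j=1}^{N+1}L_{N+1}^{[j]}-c_{N+1}\Big)(\Delta_{N+1}F)
&=\Big(\sum_{j=1}^{N}L_{N+1}^{[j]}-c_{N+1}\Big)(y_1\cdots y_N\,\Delta_N\,\rho F)\\
&=y_1\cdots y_N\Big(\sum_{j=1}^{N}L_N^{[j]}-c_N\Big)(\Delta_N\,\rho F).
\end{align*}
Dividing by $y_1\cdots y_N\Delta_N$ proves $\rho\,\LL_{N+1}F=\LL_N\,\rho F$.

Finally, $R^{(1)}1=0$, and $R^{(N+1)}1=R^{(N+1)}\Lambda^{N+1}_N1=\Lambda^{N+1}_NR^{(N)}1=0$ by induction.
\end{proof}

\section{Feller Semigroups on the Graph and on its Boundary}\label{sec:feller}

\subsection{The levels of the graph}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
By Proposition \ref{prop:inf}, $Q=R^{(N)}$ is a matrix of transition rates. We check \eqref{lyap} for $V(\lambda)=1+\sum_i\hatl_i$.

By Lemma \ref{lem:one}, $\sum_i\DD_N^{[i]}$ preserves the antisymmetric polynomials in $\hatl$ and does not raise their degree. Such polynomials are divisible by $\Delta(\hatl)$. So, by \eqref{doob}, $Q$ preserves the symmetric polynomials in $\hatl$ and does not raise their degree. Hence, for some constant $c$,
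\[
|QV|\leq cV,\qquad|Q(V^2)|\leq cV^2.
\]
Let $\nu$ be a neighbor of $\lambda$, and write $V=V(\lambda)$ and $V'=V(\nu)$. Then $V'\geq V/3$, because $3(1+(s-1)^2)\geq1+s^2$ for real $s$. Thus
\[
\frac1{V'}-\frac1V=-\frac{V'-V}{V^2}+\frac{(V'-V)^2}{V^2V'}\leq-\frac{V'-V}{V^2}+\frac{3(V'-V)^2}{V^3}.
\]
Multiply by $Q(\lambda,\nu)$ and sum over $\nu$:
\[
Q(1/V)\leq-\frac{QV}{V^2}+\frac{3\big(Q(V^2)-2V\,QV\big)}{V^3}\leq\frac{10c}V.
\]
So Proposition \ref{prop:max} applies at every level: $R^{(N)}$ is non-explosive and $(P_N(t))_{t\geq0}$ is Feller.

Now fix $\mu\in\GTp_N$ and let $F(t,\lambda)=(\Lambda^{N+1}_NP_N(t))(\lambda,\mu)\in[0,1]$. The rows of $\Lambda^{N+1}_N$, $R^{(N)}$ and $R^{(N+1)}$ have finite support, so Proposition \ref{prop:inf} gives
\[
\partial_tF=\big(\Lambda^{N+1}_NR^{(N)}P_N(t)\big)(\cdot,\mu)=R^{(N+1)}F.
\]
By Proposition \ref{prop:max}, $F(t)=P_{N+1}(t)F(0)$. This is the master relation.
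\end{proof}

\subsection{The boundary}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Fix $\omega$ and $t$. By the master relation, the measures $\Lambda^\infty_N(\omega,\cdot)P_N(t)$, $N\geq1$, are coherent. By Theorem \ref{thm:boundary}, there is exactly one probability measure $P_\infty(t;\omega,\cdot)$ on $\Omega_\infty$ that corresponds to them. This proves uniqueness, and it defines operators $P_\infty(t)$ that contract the supremum norm and satisfy
\[
P_\infty(t)\Lambda^\infty_Nf=\Lambda^\infty_NP_N(t)f,\qquad f\in C_0(\GTp_N).
\]
For $g=\Lambda^\infty_Nf$, this identity, part (1) and Proposition \ref{prop:dense} give $P_\infty(0)g=g$ and
\[
P_\infty(t)g\in C_0(\Omega_\infty),\qquad P_\infty(s)P_\infty(t)g=P_\infty(s+t)g,\qquad\lim_{t\to0}\|P_\infty(t)g-g\|=0.
\]
Such functions $g$ span a dense subspace, so these properties hold for all $g\in C_0(\Omega_\infty)$. In particular, $P_\infty(t;\omega,\cdot)$ is measurable in $\omega$, and $(P_\infty(t))_{t\geq0}$ is a Feller semigroup. Every Feller semigroup on a locally compact separable metric space is the transition function of a c\`adl\`ag Markov process with any given initial distribution \cite[Ch. 4, Thm. 2.7]{EK}.
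\end{proof}

\section{Invariance of the $z$-measures}\label{sec:invariance}

\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
\textbf{Step 1.} We treat a fixed level $N$. By \eqref{adm}, $W_N(0)$ is finite and nonzero. The relation $\Gamma(x+1)=x\Gamma(x)$ gives
\begin{equation}\label{balance}
\frac{W_N(k+1)}{W_N(k)}=\frac{r_N^+(k)}{r_N^-(k+1)},\qquad k\in\Zp.
\end{equation}
This ratio is positive, and it equals $1-(2\sigma_N+1)/k+O(k^{-2})$ for large $k$. Hence $W_N(k)/W_N(0)$ is positive and is $O(k^{-2\sigma_N-1})$. We have $\Delta(\hatl)^2\leq\prod_i(1+\hatl_i)^{2N-2}$, and by \eqref{summable}
\[
4N-4-2\sigma_N-1=-3-2(z+z'+b)<-1.
\]
So the weights defining $M_N$ are summable, and $M_N$ is a well defined probability measure.

Equation \eqref{balance} says that $M_N(\lambda)R^{(N)}(\lambda,\nu)$ is symmetric in $\lambda$ and $\nu$, as also observed in \cite[Lemma 6.10]{C}. Summing over $\lambda$ gives $M_NR^{(N)}=0$. The matrix $R^{(N)}$ is irreducible, since any box can be added to or removed from $\lambda$ at a positive rate whenever the result lies in $\GTp_N$. By fact (B), for every probability measure $m_N$ on $\GTp_N$,
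\begin{equation}\label{ergodic}
m_NP_N(t)\longrightarrow M_N\qquad\text{as }t\to\infty.
\end{equation}
The convergence is pointwise, and therefore in total variation. It follows that $M_N$ is invariant for $(P_N(t))_{t\geq0}$ and is the only invariant probability measure.

\textbf{Step 2.} We prove coherence. By the master relation,
\[
M_{N+1}\Lambda^{N+1}_NP_N(t)=M_{N+1}P_{N+1}(t)\Lambda^{N+1}_N=M_{N+1}\Lambda^{N+1}_N.
\]
So $M_{N+1}\Lambda^{N+1}_N$ is invariant at level $N$, and it equals $M_N$ by Step 1. Thus $M_\infty$ is defined.

\textbf{Step 3.} We pass to the boundary. For all $N$ we have $M_\infty P_\infty(t)\Lambda^\infty_N=M_NP_N(t)=M_N$, so $M_\infty P_\infty(t)=M_\infty$ by Theorem \ref{thm:boundary}. If $m$ is any probability measure on $\Omega_\infty$, then \eqref{ergodic} gives
\[
mP_\infty(t)\Lambda^\infty_N=(m\Lambda^\infty_N)P_N(t)\longrightarrow M_N=M_\infty\Lambda^\infty_N.
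\]
By Proposition \ref{prop:dense}, $mP_\infty(t)\to M_\infty$ against every function in $C_0(\Omega_\infty)$. The limit is a probability measure, so the convergence is weak. In particular, an invariant $m$ must equal $M_\infty$.
\end{proof}

\begin{thebibliography}{GIVZ}

\bibitem[A]{A} T. Assiotis, \emph{Random surface growth and Karlin--McGregor polynomials}, Electron. J. Probab. 23 (2018), no. 106; arXiv:1709.10444.

\bibitem[AL]{AL} T. Assiotis and F. Li, \emph{On some stochastic evolutions on Laguerre--P\'olya functions}, arXiv:2611.08073 (2026).

\bibitem[BO]{BO} A. Borodin and G. Olshanski, \emph{Markov processes on the path space of the Gelfand--Tsetlin graph and on its boundary}, J. Funct. Anal. 263 (2012), 248--303; arXiv:1009.2029.

\bibitem[C]{C} C. Cuenca, \emph{Markov processes on the duals to infinite-dimensional classical Lie groups}, arXiv:1608.02281.

\bibitem[EK]{EK} S. N. Ethier and T. G. Kurtz, \emph{Markov Processes: Characterization and Convergence}, Wiley, 1986.

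\bibitem[GIVZ]{GIVZ} V. X. Genest, M. E. H. Ismail, L. Vinet and A. Zhedanov, \emph{Tridiagonalization of the hypergeometric operator and the Racah--Wilson algebra}, arXiv:1506.07803.

\bibitem[IK]{IK} M. E. H. Ismail and E. Koelink, \emph{Spectral properties of operators using tridiagonalisation}, arXiv:1108.5716.

\bibitem[N]{N} J. R. Norris, \emph{Markov Chains}, Cambridge University Press, 1997.

\bibitem[OO]{OO} A. Okounkov and G. Olshanski, \emph{Limits of $BC$-type orthogonal polynomials as the number of variables goes to infinity}, Contemp. Math. 417 (2006), 281--318; arXiv:math/0606085.

\bibitem[Ol]{Ol} G. Olshanski, \emph{The problem of harmonic analysis on the infinite-dimensional unitary group}, J. Funct. Anal. 205 (2003), 464--524.

\bibitem[OlOs]{OlOs} G. Olshanski and A. Osinenko, \emph{Multivariate Jacobi polynomials and the Selberg integral}, Funct. Anal. Appl. 46 (2012), 262--278.

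\bibitem[WW]{WW} J. Warren and P. Windridge, \emph{Some examples of dynamics for Gelfand--Tsetlin patterns}, Electron. J. Probab. 14 (2009), 1745--1769.

\end{thebibliography}

\end{document}
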